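\documentclass{ptephy}
\usepackage{amsmath}

\begin{document}

\title{Minimum mass and maximum flux of $Q$-ball dark matter in gauge mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}%
We prove a lower bound on the mass of a stable baryonic $Q$ ball in gauge-mediated
supersymmetry breaking. It holds for the gauge-mediation type, the new type and all intermediate
profiles. In the model studied by Kasuya, Kawasaki and Yanagida it gives
$M_Q\ge 1.8\times10^{25}$~GeV, so the dark matter flux cannot exceed
$4\times10^{-20}$~cm$^{-2}$s$^{-1}$sr$^{-1}$. At a cross section of $10^{-24}$~cm$^2$ the
maximum flux lies 2000 times below the published IceCube limit and 20 times below the projected
twelve-year sensitivity. With the same description of $Q$-ball formation as in that work, the
upper limit on the reheating temperature drops from $10^4$~GeV to about $2\times10^2$~GeV.
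\end{abstract}

\subjectindex{}

\maketitle

\tableofcontents

\section{Introduction}
In gauge-mediated supersymmetry (SUSY) breaking, the potential of a squark flat direction
grows only logarithmically above the messenger scale \cite{flat}. A large $Q$ ball \cite{Coleman}
then stores baryon number more cheaply than nucleons do, and may constitute the dark
matter \cite{KuSh}. It destroys nucleons along its path, which makes it visible in large
Cherenkov detectors \cite{KKST}.

Kasuya, Kawasaki and Yanagida (KKY) \cite{KKY} mapped out this scenario in minimal gauge
mediation. They concluded that the IceCube search for slow monopoles \cite{IC} already excludes
part of the predicted region, that the remainder has reheating temperature
$T_{\rm RH}\lesssim10^4$~GeV, and that the full detector has a good chance of a discovery.
Later work has examined neutron stars \cite{CK,KN}, electrically charged $Q$ balls \cite{HKY},
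scattering on matter \cite{KKW} and the distribution of charges \cite{dist}.
To our knowledge it has not removed the IceCube window for neutral $Q$ balls.
IceCube has meanwhile presented the sensitivity of a twelve-year search \cite{IC25}.

These predictions rest on two approximate solutions, each of which keeps one term of the
potential. It is known that the two join smoothly at intermediate charge \cite{new,hybrid,KN}.
The flux, however, is largest for the lightest stable $Q$ balls, and for these the choice of
approximation changes the mass by orders of magnitude.

In this paper we bound the mass and charge directly from the field equation, with no ansatz
for the profile. We find that every stable $Q$ ball in the KKY model is heavier than
$1.8\times10^{25}$~GeV. The formulae of Ref.~\cite{KKY} allow masses down to
$1.4\times10^{24}$~GeV for the gauge-mediation type and $3\times10^{18}$~GeV for the new type.
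It follows that the published searches have not reached the flux of any stable $Q$ ball in
this model, and that IceCube can expect a $Q$ ball only if the messenger mass is within about a
factor of two of its minimum. The limit on $T_{\rm RH}$ improves by a factor of about 50.
The mass bound is a rigorous statement about the classical field theory.
The limit on $T_{\rm RH}$ also uses published lattice fits for the charge at formation.

Section~2 fixes the model. In Sect.~3 we derive the bounds on the mass, charge and radius.
In Sect.~4 we apply them to the abundance and to direct detection, and compare with gravitino
dark matter. We conclude in Sect.~5.

\section{Gauge-mediated SUSY breaking}
We keep the set-up of Ref.~\cite{KKY}. Messengers of mass $M_{\rm mess}$ couple with strength $k$
to a field whose $F$ term is $F$. The Higgs boson mass \cite{HIYY} and the absence of tachyonic
messengers require
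\begin{equation}
M_{\rm mess}>\Lambda_{\rm mess}\equiv\frac{kF}{M_{\rm mess}}\ge5\times10^5\ {\rm GeV}.
\label{Lambda}
\end{equation}
The flat direction has ${\cal L}=|\partial\Phi|^2-V(|\Phi|)$ with $V=V_{\rm gauge}+V_{\rm grav}$,
where \cite{flat,KKY}
\begin{equation}
V_{\rm gauge}=M_F^4\left(\ln\frac{|\Phi|^2}{M_{\rm mess}^2}\right)^2,\qquad
V_{\rm grav}=m_{3/2}^2\left(1+K\ln\frac{|\Phi|^2}{M_*^2}\right)|\Phi|^2 .
\label{pot}
\end{equation}
Here $M_F^2=gkF/(16\pi^2)$, $g$ is an effective gauge coupling, $M_*$ is a renormalization scale,
and $-K=0.01$--$0.1$. It is convenient to write
\begin{equation}
M_F^4=2.506\times10^{18}\,\eta\ {\rm GeV}^4,\qquad
\eta\equiv g^2\left(\frac{\Lambda_{\rm mess}}{5\times10^5\,{\rm GeV}}\right)^2
\left(\frac{M_{\rm mess}}{5\times10^5\,{\rm GeV}}\right)^2 .
\label{eta}
\end{equation}
KKY take $g=1$. Our numerical bounds hold for any $g\ge1$, in which case
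\begin{equation}
\eta\ge1,\qquad
\frac{M_F^2}{M_{\rm mess}}=\frac{g\Lambda_{\rm mess}}{16\pi^2}\ge3166\ {\rm GeV}.
\label{ms}
\end{equation}

The value $g=1$ is conservative, as a leading-logarithm estimate with the wave-function method of
Refs.~\cite{GR,AGLR} shows. Let $\tau=\ln(p^2/M_{\rm mess}^2)$, where $p$ is the running scale, and
let $L=\ln(|\Phi|^2/M_{\rm mess}^2)$. Messenger loops contribute
$(k^2/16\pi^2)\sum_i\int_0 d\tau\,(Z_i\bar Z_i)^{-1}$ to the wave-function factor $Z$ of the
SUSY-breaking field. The gauge generators $T_a$ broken by $\Phi$ decouple for $\tau<L$.
This raises each of $\ln Z_i$ and $\ln\bar Z_i$ by
$2\sum_a g_a^2(T_a^2)_{ii}(L-\tau)/(16\pi^2)$.
For one ${\bf 5}+\bar{\bf 5}$, with ${\rm Tr}\,T_a^2=1/2$, we obtain
\begin{equation}
V_{\rm gauge}=-F^2\delta Z\simeq\frac{(kF)^2L^2}{(16\pi^2)^2}\sum_{a\ {\rm broken}}g_a^2 .
\label{geff}
\end{equation}
Thus $g^2$ is a sum over broken generators. The $udd$ direction breaks eight, seven of them pure
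color generators with $g_3^2\gtrsim0.5$, which suggests $g^2\approx4$. We have not computed the
corrections to this estimate, and none of our bounds relies on it.

\section{$Q$ balls in gauge mediation}
A $Q$ ball is a localized finite-energy solution $\Phi=e^{i\omega t}\psi({\bf x})$, where we may
take $\omega>0$. Its baryon number is $bQ$, with $b\le1/3$ for a direction made of squarks and
sleptons. Since $\omega=dM_Q/dQ$, it is stable against the emission of nucleons only if
\cite{KuSh,KKY}
\begin{equation}
\omega<bm_N\le\mu\equiv0.3132\ {\rm GeV}.
\label{stable}
\end{equation}

The usual treatment distinguishes two cases. Keeping $V_{\rm gauge}$ gives the gauge-mediation type
\cite{DKS,HNO},
\begin{equation}
M_Q\simeq\frac{4\sqrt2\pi}{3}\zeta M_FQ^{3/4},\qquad
\omega\simeq\sqrt2\pi\zeta M_FQ^{-1/4},
\label{gtype}
\end{equation}
where $\zeta$ accounts for the logarithm and has the reference value 2.5 in Ref.~\cite{KKY}.
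Keeping $V_{\rm grav}$ gives the new type \cite{new},
\begin{equation}
M_Q\simeq m_{3/2}Q,\qquad \omega\simeq m_{3/2},\qquad R_Q\simeq|K|^{-1/2}m_{3/2}^{-1}.
\label{ntype}
\end{equation}

KKY use Eq.~(\ref{ntype}) whenever $V_{\rm grav}$ dominates at the onset of the oscillation
of $\Phi$. This does not ensure that it dominates inside the final $Q$ ball. For example, at
$m_{3/2}=0.1$~GeV and $T_{\rm RH}=10^3$~GeV their formulae give $M_Q=4.5\times10^{23}$~GeV and
$R_Q>31$~GeV$^{-1}$. The field inside is then $|\Phi|\sim10^{10}$~GeV, so that $L\approx20$.
The omitted energy $(4\pi/3)R_Q^3M_F^4L^2$ is about $10^{26}$~GeV even for $\eta=1$.
We therefore need a treatment that keeps both terms.

\subsection{Lower bounds on the mass and charge}
We use two properties of the potential. For some constant $m\ge0$, and over the range of
$f=|\psi|$ in the solution, we require that
\begin{itemize}
\item[(a)] $\tilde V(f)\equiv V(f)-m^2f^2$ is continuously differentiable and nondecreasing,
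with $\tilde V(0)=0$;
\item[(b)] $\tilde V(f)\ge U(f)$, where $U$ is continuous and nondecreasing on $[0,\infty)$,
$U(0)=0$, and $U(f)/f^2$ is positive and nonincreasing.
\end{itemize}
We verify them for Eq.~(\ref{pot}) in the next subsection. We do not assume spherical symmetry or
that the solution is the ground state.

Set $\kappa^2=\omega^2-m^2$ and
\begin{equation}
N=\int d^3x\,f^2,\qquad G=\int d^3x\,|\nabla\psi|^2,\qquad P=\int d^3x\,\tilde V(f).
\end{equation}
The field equation says that $G+P-\kappa^2N$ is stationary. Rescaling the amplitude of $\psi$, and
rescaling its argument \cite{Derrick}, give respectively
\begin{equation}
G+\frac12\int d^3x\,f\tilde V'(f)=\kappa^2N,\qquad G+3P=3\kappa^2N .
\label{virial}
\end{equation}
By (a), the first identity implies $\kappa^2>0$ and
\begin{equation}
0<y\equiv\frac{G}{\kappa^2N}\le1 .
\label{y}
\end{equation}
The charge is $2\omega N$ and the energy is $(\omega^2+m^2)N+G+P$. With the second identity we have
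\begin{equation}
P=\kappa^2N\left(1-\frac y3\right),\qquad Q=2\omega N,\qquad M_Q=\omega Q+\frac23G .
\label{PQM}
\end{equation}

Next we show that the field must be large over a large volume. For each $\lambda>0$, define
$R(\lambda)$ so that the region $f>\lambda$ has volume $4\pi R(\lambda)^3/3$. Write
\begin{equation}
f=(f-\lambda)_++\min(f,\lambda),
\label{split}
\end{equation}
where $x_+=\max(x,0)$. The Faber--Krahn inequality \cite{Henrot} states that a function $h$ which
vanishes outside a region of volume $4\pi R^3/3$ satisfies
$\int|\nabla h|^2\ge(\pi/R)^2\int h^2$. Since $|\nabla f|\le|\nabla\psi|$, the first term of
Eq.~(\ref{split}) obeys
\begin{equation}
\int d^3x\,(f-\lambda)_+^2\le\frac{R(\lambda)^2}{\pi^2}\,y\kappa^2N .
\label{first}
\end{equation}
For the second term, (b) gives $\min(f,\lambda)^2\le\lambda^2U(f)/U(\lambda)$. For $f\ge\lambda$
this is the monotonicity of $U$, and for $f\le\lambda$ it is the monotonicity of $U/f^2$. Hence
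\begin{equation}
\int d^3x\,\min(f,\lambda)^2\le\frac{\lambda^2P}{U(\lambda)}\le u(\lambda)^2N,\qquad
u(\lambda)\equiv\frac{\kappa\lambda}{\sqrt{U(\lambda)}} .
\label{second}
\end{equation}
The triangle inequality for the $L^2$ norm of Eq.~(\ref{split}) now reads
$1\le\kappa\sqrt y\,R(\lambda)/\pi+u(\lambda)$, or
\begin{equation}
R(\lambda)\ge\frac{\pi}{\kappa\sqrt y}\,\bigl(1-u(\lambda)\bigr)_+ .
\label{level}
\end{equation}

Summing the potential energy over all levels, we obtain
\begin{equation}
P\ge\int d^3x\,U(f)=\frac{4\pi}{3}\int_0^\infty R(\lambda)^3\,dU(\lambda)
\ge\frac{4\pi^4}{3}\frac{\bar U(\kappa)}{\kappa^3y^{3/2}},
\label{Pbound}
\end{equation}
where
\begin{equation}
\bar U(\kappa)\equiv\int_0^\infty\left(1-\frac{\kappa\lambda}{\sqrt{U(\lambda)}}\right)_+^3dU(\lambda)
\label{Ubar}
\end{equation}
is a nonincreasing function of $\kappa$. Equations~(\ref{y}) and (\ref{PQM}) give $G=yP/(1-y/3)$.
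Since $\sqrt y\,(1-y/3)\le2/3$, Eq.~(\ref{Pbound}) yields
\begin{equation}
\kappa^2N\ge G\ge\frac{2\pi^4\bar U(\kappa)}{\kappa^3}.
\label{Gbound}
\end{equation}
Inserting this into Eq.~(\ref{PQM}), we arrive at
\begin{equation}
Q\ge\frac{4\pi^4\omega\,\bar U(\kappa)}{(\omega^2-m^2)^{5/2}},\qquad
M_Q\ge\frac{4\pi^4}{3}\,\frac{(4\omega^2-m^2)\,\bar U(\kappa)}{(\omega^2-m^2)^{5/2}} .
\label{main}
\end{equation}

These inequalities hold for every $Q$ ball in a potential satisfying (a) and (b).
They become equalities in the limit of a flat potential, $\tilde V=V_0$ for $f>0$. There
$\bar U=V_0$, and the solution \cite{DKS} is $f=\pi\sqrt{V_0}\sin(\kappa r)/(\kappa^2r)$ for
$r<\pi/\kappa$. Note that the right-hand sides of Eq.~(\ref{main}) diverge as $\omega\to m$.
The new-type relation $\omega\simeq m_{3/2}$ can thus be approached only at large charge.

\subsection{The lightest stable $Q$ ball}
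The expression for $V_{\rm gauge}$ in Eq.~(\ref{pot}) applies well above the messenger scale.
We use it only for $f\ge\lambda_1\equiv100M_{\rm mess}$, and choose
\begin{equation}
U(f)=M_F^4\times
\begin{cases}
L_1^2\,f^2/\lambda_1^2 & (f\le\lambda_1),\\
\ln^2(f^2/M_{\rm mess}^2) & (f\ge\lambda_1),
\end{cases}
\qquad L_1=2\ln100=9.21 .
\label{U}
\end{equation}
This function has the properties listed in (b). Below $\lambda_1$ we assume only that
$V_{\rm gauge}$ increases and is not smaller than $U$. This is the standard shape of the
potential \cite{flat}: $V_{\rm gauge}/f^2$ falls from the soft mass squared, of order
$M_F^4/M_{\rm mess}^2$, to less than one percent of that at $\lambda_1$.

For $m^2$ we may take any non-negative lower bound on $dV_{\rm grav}/d(f^2)$. This derivative is
positive wherever the one-loop expression in Eq.~(\ref{pot}) is valid, so $m=0$ is always allowed.
We set $m=0$ and $\kappa=\omega$ from now on, which makes the results independent of $m_{3/2}$
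and $K$. Adding a positive term $\propto|\Phi|^{2n-2}$ preserves (a) and (b). As in
Ref.~\cite{KKY}, baryon-number violation is neglected once the $Q$ balls have formed.

Put $z=\omega\lambda/M_F^2$ and $a=M_F^2/(\omega M_{\rm mess})$. For $\lambda\ge\lambda_1$ we have
$U=M_F^4L^2$ with $L=2\ln(az)$, and $u=z/L$. The ratio $\bar U/M_F^4$ depends only on $a$ and is
nondecreasing in it. Equations~(\ref{ms}) and (\ref{stable}) give $a>10^4$, so it suffices to take
$a=10^4$. Then $\lambda_1$ corresponds to $z_1=0.01$. The integrand of Eq.~(\ref{Ubar}) vanishes
beyond the point $z=L=L_c$, where $L_c=2\ln(aL_c)>24.8$. Thus
\begin{equation}
\frac{\bar U}{M_F^4}=L_1^2\left(1-\frac{z_1}{L_1}\right)^3
+\int_{L_1}^{L_c}\left[2L-6z+2zu(3-u)\right]dL .
\end{equation}
The first term is at least $L_1^2-3L_1z_1$. In the integral we use $z\,dL=2\,dz$. We also replace
$u$ by the smaller quantity $z/L_c$, which is allowed because $u(3-u)$ increases on $[0,1]$.
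The integral is then at least $L_c^2-L_1^2-12(L_c-z_1)+14L_c/3-6z_1^2/L_c$, and so
\begin{equation}
\frac{\bar U}{M_F^4}\ge L_c^2-\frac{22}{3}L_c-3L_1z_1>430\equiv\zeta_0^4,\qquad \zeta_0\simeq4.55 .
\label{zeta0}
\end{equation}

Equations~(\ref{main}), (\ref{stable}) and (\ref{zeta0}) show that every stable $Q$ ball has
\begin{eqnarray}
&&Q\ge4\pi^4\zeta_0^4\frac{M_F^4}{\mu^4}>4.3\times10^{25}\,\eta,
\label{Qmin}\\
&&M_Q\ge\frac{16\pi^4}{3}\zeta_0^4\frac{M_F^4}{\mu^3}>1.8\times10^{25}\,\eta\ {\rm GeV}.
\label{Mmin}
\end{eqnarray}
For $b<1/3$ these are multiplied by $(3b)^{-4}$ and $(3b)^{-3}$, respectively.
In addition, Eqs.~(\ref{PQM}) and (\ref{Gbound}) give
$M_Q\ge\omega Q+4\pi^4\zeta_0^4M_F^4/(3\omega^3)$. Minimizing over $\omega$, we find
\begin{equation}
M_Q\ge\frac{4\sqrt2\pi}{3}\zeta_0M_FQ^{3/4}.
\label{MQ}
\end{equation}
The mass formula (\ref{gtype}) with $\zeta=\zeta_0$ is therefore a lower bound for stable $Q$ balls
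of every type.

Little room is left to raise Eq.~(\ref{Mmin}). Take $g=1$, $\eta\to1$, $b=1/3$ and negligible
$m_{3/2}$. Consider the trial field $\Phi=Ae^{iqt}\sin(qr)/(qr)$ for $r<R=\pi/q$, with $q=3\mu/4$
and $A=28M_F^2R$. Since $2\ln(A/M_{\rm mess})<28$, its potential energy density is below $A^2/R^2$.
Its charge is $Q=4A^2R^2$, and its energy is at most
$16\pi A^2R/3=\mu Q=7.9\times10^{25}$~GeV. By Eq.~(\ref{PQM}), the ground state with this charge has
$\omega<M_Q/Q\le\mu$ and is stable. Hence Eq.~(\ref{Mmin}) is within a factor of 4.4 of the true
minimum.

\subsection{Mass at a given radius}
For detection we also need the least mass at a given size. Equation~(\ref{PQM}) gives
$M_Q\ge2\omega^2N\ge2P$. Choosing $\lambda_2=e^9M_{\rm mess}$, where $U=18^2M_F^4$, we have
\begin{equation}
M_Q\ge\frac{8\pi}{3}\,18^2M_F^4R(\lambda_2)^3 .
\label{MR0}
\end{equation}
Nucleons, however, interact further out, where the field is near the QCD scale \cite{KKST}.
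We therefore define $R_Q=R(\lambda_0)$ with $\lambda_0=0.1$~GeV, and bound the thickness of the
layer between $\lambda_2$ and $\lambda_0$.

In this step only, we take the usual spherical and monotonically decreasing profile. It satisfies
$f''+2f'/r+\omega^2f=V'(f)/2$. The quantity $f'^2+\omega^2f^2-V$ has derivative $-4f'^2/r\le0$ and
vanishes at infinity, so $f'^2\ge U(f)\,[1-u(f)^2]$. For $f\le\lambda_2$ we have
$u\le e^9/(18a)<0.046$. In particular $R(\lambda_2)>0$ by Eq.~(\ref{level}). Then
\begin{equation}
R_Q-R(\lambda_2)\le1.002\int_{\lambda_0}^{\lambda_2}\frac{df}{\sqrt{U(f)}}
\le\frac{1.002\,M_{\rm mess}}{L_1M_F^2}\left(100\ln\frac{\lambda_1}{\lambda_0}+e^9\right)
<0.5\ {\rm GeV}^{-1},
\label{skin}
\end{equation}
where we used Eq.~(\ref{ms}) and $\lambda_1<M_{\rm P}=2.4\times10^{18}$~GeV.
A geometrical cross section $\sigma_Q=\pi R_Q^2=10^{-24}$~cm$^2$ corresponds to
$R_Q=28.6$~GeV$^{-1}$. Equations~(\ref{MR0}) and (\ref{skin}) thus give
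\begin{equation}
M_Q\ge1.5\times10^{26}\,\eta\ {\rm GeV}\left(\frac{\sigma_Q}{10^{-24}\,{\rm cm}^2}\right)^{3/2}
\qquad(\sigma_Q\ge10^{-24}\,{\rm cm}^2).
\label{MR}
\end{equation}
The scaling $M_Q\propto M_F^4R_Q^3$ is familiar for the gauge-mediation type; see, for example,
Ref.~\cite{KKW}. Equation~(\ref{MR}) establishes it as an inequality for both types.

\section{$Q$ balls as dark matter}
We now apply these bounds to the relic abundance and to the flux at the Earth.
Only the first application depends on how the $Q$ balls formed.

\subsection{Abundance and reheating temperature}
We adopt the formation history of Ref.~\cite{KKY}. The Affleck--Dine field \cite{AD} starts to
oscillate before reheating, in the zero-temperature potential, with amplitude $\phi_{\rm osc}$.
At that time $3H=m_{\rm eff}$, and its number density is $n_\phi=m_{\rm eff}\phi_{\rm osc}^2$. Hence
\begin{equation}
\frac{n_\phi}{s}=\frac{3T_{\rm RH}}{4}\frac{n_\phi}{3H^2M_{\rm P}^2}
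=\frac94\frac{T_{\rm RH}}{M_{\rm P}^2}\frac{\phi_{\rm osc}^2}{m_{\rm eff}} .
\label{yield}
\end{equation}
These quanta end up in $Q$ balls (and anti-$Q$ balls), whose charge is given by lattice fits
\cite{KK3,Hiramatsu}. With $\phi_{\rm eq}=\sqrt2M_F^2/m_{3/2}$, the two regimes are
\begin{eqnarray}
\phi_{\rm osc}<\phi_{\rm eq}:&& m_{\rm eff}=2\sqrt2M_F^2/\phi_{\rm osc},\qquad
Q=\beta_{\rm G}(\phi_{\rm osc}/M_F)^4,
\label{formG}\\
\phi_{\rm osc}>\phi_{\rm eq}:&& m_{\rm eff}=m_{3/2},\qquad
Q=\beta_{\rm N}(\phi_{\rm osc}/m_{3/2})^2,
\label{formN}
\end{eqnarray}
where $\beta_{\rm G}\le6\times10^{-4}$ and $\beta_{\rm N}=0.02$. We use these relations for the
conserved charge only, and assume nothing about the final profile.

In the first regime, $\phi_{\rm osc}^2/m_{\rm eff}=M_F(Q/\beta_{\rm G})^{3/4}/(2\sqrt2)$.
In the second, $\phi_{\rm osc}^2/m_{\rm eff}=m_{3/2}Q/\beta_{\rm N}$, and the condition
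$\phi_{\rm osc}>\phi_{\rm eq}$ is equivalent to $m_{3/2}>M_F(2\beta_{\rm N}/Q)^{1/4}$.
Both regimes therefore satisfy
\begin{equation}
\frac{\phi_{\rm osc}^2}{m_{\rm eff}}\ge c\,M_FQ^{3/4},\qquad
c_{\rm G}=\frac{\beta_{\rm G}^{-3/4}}{2\sqrt2}\ge92,\qquad
c_{\rm N}=2^{1/4}\beta_{\rm N}^{-3/4}\simeq22.4 .
\label{c}
\end{equation}
Multiplying Eq.~(\ref{yield}) by $M_Q/Q$, and using Eqs.~(\ref{c}), (\ref{MQ}) and (\ref{Qmin}),
we obtain
\begin{equation}
\frac{\rho_Q}{s}\ge3\sqrt2\pi\zeta_0\,c\,\frac{T_{\rm RH}M_F^2}{M_{\rm P}^2}\,Q^{1/2}
\ge3\left(\sqrt2\pi\zeta_0\right)^3c\,\frac{T_{\rm RH}M_F^4}{\mu^2M_{\rm P}^2}.
\label{rho}
\end{equation}
This may not exceed $\rho_{\rm DM}/s=4.4\times10^{-10}$~GeV. For any gravitino mass it follows
that\footnote{
We follow the coefficient $9/4$ in the abundance formula of Ref.~\cite{KKY}. The numerical amplitude
quoted there for the new type corresponds to $9/8$, which would double the second limit.}
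\begin{equation}
T_{\rm RH}\lesssim\frac1\eta\times
\begin{cases}
44\ {\rm GeV}\,\left(\beta_{\rm G}/6\times10^{-4}\right)^{3/4} & (\phi_{\rm osc}<\phi_{\rm eq}),\\
180\ {\rm GeV}\,\left(\beta_{\rm N}/0.02\right)^{3/4} & (\phi_{\rm osc}>\phi_{\rm eq}).
\end{cases}
\label{TRH}
\end{equation}
The corresponding limits in Ref.~\cite{KKY} are about $3\times10^2$~GeV and $10^4$~GeV.
The latter relied on IceCube data, whereas Eq.~(\ref{TRH}) needs no search result.

Requiring $T_{\rm RH}>1$~MeV gives $\eta\lesssim1.8\times10^5$, that is,
\begin{equation}
4\times10^4\ {\rm GeV}\lesssim M_F\lesssim8\times10^5\ {\rm GeV}.
\end{equation}
The new-type formulae of Ref.~\cite{KKY} extend to $M_F\simeq2\times10^7$~GeV.

The fits (\ref{formG}) and (\ref{formN}) are least accurate near $\phi_{\rm eq}$, which is why we
display the dependence on $\beta_{\rm G}$ and $\beta_{\rm N}$. A spread of charges \cite{dist} is
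easily included. Suppose that a fraction $x$ of the quanta goes into stable $Q$ balls with charges no
larger than the value in Eq.~(\ref{formG}) or (\ref{formN}). The lower bound on $M_Q/Q$ from
Eq.~(\ref{MQ}) decreases with $Q$, so Eq.~(\ref{TRH}) holds with an extra factor $1/x$.

\subsection{Direct detection}
We take $\rho_{\rm DM}=0.3$~GeV/cm$^3$ and $v=10^{-3}$, as in Ref.~\cite{KKY}. The flux is at most
$\rho_{\rm DM}v/(4\pi M_Q)$. Equation~(\ref{Mmin}) applies to each $Q$ ball separately, so for any
mass distribution and any cosmological history the total flux satisfies
\begin{equation}
{\cal F}\le4.0\times10^{-20}\,\eta^{-1}\ {\rm cm^{-2}s^{-1}sr^{-1}} .
\label{Fmax}
\end{equation}
By Eq.~(\ref{MR}), the flux of $Q$ balls with cross section above a value
$\sigma\ge10^{-24}$~cm$^2$ satisfies
\begin{equation}
{\cal F}(\sigma_Q\ge\sigma)\le4.8\times10^{-21}\,\eta^{-1}
\left(\frac{\sigma}{10^{-24}\,{\rm cm}^2}\right)^{-3/2}{\rm cm^{-2}s^{-1}sr^{-1}} .
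\label{Fsigma}
\end{equation}

Table~\ref{tab} compares Eq.~(\ref{Fsigma}) with the IceCube results. Following Ref.~\cite{KKY},
we identify $\sigma_Q$ with the monopole catalysis cross section. This identification is rough,
and the scattering is still under study \cite{KKW}. Equation~(\ref{Fmax}) is independent of it, and
is 25 times below the stronger of the two published limits in the table.

\begin{table}[ht]
\caption{Fluxes in cm$^{-2}$s$^{-1}$sr$^{-1}$. The projection is the hundredfold improvement
quoted in Ref.~\cite{IC25} for $v=10^{-3}$ and a cross section of $10^{-24}$~cm$^2$.
\label{tab}}
\centering
\begin{tabular}{lcc}
\hline
 & $\sigma=10^{-24}$~cm$^2$ & $\sigma=10^{-22}$~cm$^2$\\
\hline
IceCube limit \cite{IC} & $10^{-17}$ & $10^{-18}$\\
Twelve-year projection \cite{IC25} & $\sim10^{-19}$ & \\
Eq.~(\ref{Fsigma}) with $\eta=1$ & $4.8\times10^{-21}$ & $4.8\times10^{-24}$\\
\hline
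\end{tabular}
\end{table}

We can also count the $Q$ balls that enter the detector. The direction-averaged projected area of a
convex body is a quarter of its surface area. For a cylinder of base 1~km$^2$ and height 1~km it is
1.4~km$^2$. Equation~(\ref{Fmax}) then limits the rate of crossings of IceCube to
\begin{equation}
\Gamma\le0.22\,\eta^{-1}\ {\rm yr}^{-1}.
\label{rate}
\end{equation}
For $\sigma_Q\ge10^{-24}$~cm$^2$ the limit is $0.027\,\eta^{-1}$~yr$^{-1}$.
One expected crossing in twenty years, of any size, requires $\eta\lesssim4.4$ and hence
\begin{equation}
5\times10^5\ {\rm GeV}<M_{\rm mess}\lesssim1.1\times10^6\,g^{-1}\ {\rm GeV}.
\label{window}
\end{equation}
With the estimate $g^2\approx4$ from Eq.~(\ref{geff}), this interval essentially closes.

\subsection{Comparing with gravitino dark matter}
Thermally produced gravitinos can be the cold dark matter for $T_{\rm RH}\gtrsim10^3$~GeV
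\cite{KKY}. In Ref.~\cite{KKY}, temperatures between $10^3$ and $10^4$~GeV were open to either
candidate, depending on $m_{3/2}$. Equation~(\ref{TRH}) removes this overlap. In the formation
history considered here, stable $Q$ balls would exceed the observed dark matter density at any
temperature high enough for thermal gravitino dark matter.

\section{Conclusion}
We have derived the inequalities (\ref{main}) for the mass and charge of a $Q$ ball without assuming
its profile. In the KKY model they imply $M_Q\ge1.8\times10^{25}$~GeV for every stable $Q$ ball,
which is within a factor of 4.4 of the best possible bound. At most about one dark matter $Q$ ball
crosses IceCube every four years, and the rate falls as $(\Lambda_{\rm mess}M_{\rm mess})^{-2}$.
Testing most of the parameter space will need far larger exposures, such as those of ancient
minerals \cite{HKY,KKW}.

The numbers depend on the limit (\ref{Lambda}) and on the normalization of $V_{\rm gauge}$.
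Models that reproduce the Higgs boson mass with a smaller $\Lambda_{\rm mess}$ allow a larger flux.
Equation~(\ref{main}) still applies to them, with $\bar U$ evaluated at the appropriate $a$.
A $Q$-ball flux above Eq.~(\ref{Fmax}) with $\eta=1$ would thus point beyond minimal gauge mediation.

The limit on $T_{\rm RH}$ also bears on baryogenesis. The leptogenesis scenarios proposed in
Ref.~\cite{KKY} need $T_{\rm RH}\gtrsim10^2$~GeV. By Eq.~(\ref{TRH}) they survive only for
$\phi_{\rm osc}>\phi_{\rm eq}$ and $\eta\lesssim2$, a corner that the estimate $g^2\approx4$
disfavors. Affleck--Dine baryogenesis along a second flat direction does not need such a high
temperature and remains available.

\end{document}
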